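\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ap}{\lVert w\rVert_{A_p}}

\begin{document}
\title[Sharp $A_p$ Estimates by Telescoping]
{Sharp Weak and Strong Type $A_p$ Estimates for Maximal Truncations
by Telescoping and Fubini's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\natural$ be the maximal truncation of a Calder\'on--Zygmund operator,
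let $1<p<\infty$, and let $w\in A_p$. We give a short proof of the sharp bounds
\begin{align*}
\lVert T_\natural f\rVert_{L^{p,\infty}(w)}
 &\le C_{T,p}\Ap\lVert f\rVert_{L^p(w)},\\
\lVert T_\natural f\rVert_{L^{p}(w)}
 &\le C_{T,p}\Ap^{\max\{1,(p-1)^{-1}\}}\lVert f\rVert_{L^p(w)}
\end{align*}
of Hyt\"onen, Lacey, Martikainen, Orponen, Reguera, Sawyer and Uriarte-Tuero.
A nontangential version of $T_\natural f$ is written as a telescoping sum of
nonnegative dyadic increments, and one application of Fubini's theorem takes the
place of sparse domination. The only result on singular integrals that we quote
is the classical unweighted weak-type $(1,1)$ bound for $T_\natural$. The proof
uses no recursion, sparse families, testing conditions, $A_\infty$ theory or
extrapolation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview and Introduction}

This paper concerns the dependence on the weight in $L^p(w)$ bounds for maximal
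truncations of singular integrals. The sharp weak and strong type estimates were
found in \cite{HLMORSU}. We derive both from one unweighted bilinear inequality,
which has a short direct proof. We begin by fixing terms.

\begin{definition}\label{d.czo}
A bounded linear operator $T$ on $L^2(\R^d)$ is a \emph{Calder\'on--Zygmund
operator} if $\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\,dy\,dx$ whenever $f,g$ are
continuous with disjoint compact supports, where, for some $0<\alpha\le1$,
\begin{gather*}
|K(x,y)|\le \frac{C_T}{|x-y|^{d}},\qquad x\ne y,\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C_T\frac{|x-x'|^\alpha}{|x-y|^{d+\alpha}},
\qquad |x-x'|<\frac{|x-y|}2 .
\end{gather*}
For locally integrable $f$, its \emph{truncations} and \emph{maximal truncation} are
\[
T_{\epsilon,\nu}f(x):=\int_{\epsilon<|x-y|<\nu}K(x,y)f(y)\,dy,\qquad
T_\natural f(x):=\sup_{0<\epsilon<\nu<\infty}|T_{\epsilon,\nu}f(x)| .
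\]
\end{definition}

A weight is a locally integrable function that is positive almost everywhere. We
identify it with the measure that it defines. Write $\E_Qf:=|Q|^{-1}\int_Qf\,dx$.
For $1<p<\infty$, the dual weight of $w$ is $\sigma:=w^{-1/(p-1)}$, and $w\in A_p$
means that
\[
\Ap:=\sup_Q\,(\E_Qw)(\E_Q\sigma)^{p-1}<\infty ,
\]
the supremum being over all cubes with sides parallel to the axes. The main theorem
of \cite{HLMORSU} reads as follows.

\begin{theorem}\label{t.main}
Let $T$ be a Calder\'on--Zygmund operator, $1<p<\infty$, and $w\in A_p$. Then for
all $f\in L^p(w)$,
\begin{align}
\lVert T_\natural f\rVert_{L^{p,\infty}(w)}
 &\le C_{T,p}\Ap\lVert f\rVert_{L^p(w)},\label{e.weak}\\
\lVert T_\natural f\rVert_{L^{p}(w)}
 &\le C_{T,p}\Ap^{\max\{1,(p-1)^{-1}\}}\lVert f\rVert_{L^p(w)}.\label{e.strong}
\end{align}
\end{theorem}

For $p\ge2$, the first inequality follows from the second. The study of sharp
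powers of $\Ap$ goes back to Buckley \cite{Buckley}, and Hyt\"onen \cite{Hytonen}
proved \eqref{e.strong} for untruncated operators. The original proof of
Theorem~\ref{t.main} passes through random Haar shifts, two weight inequalities and
corona decompositions. Lerner \cite{Lerner13a,Lerner13b} replaced the shifts by
positive sparse operators, and that reduction was shortened by Lacey \cite{Lacey},
Lerner \cite{Lerner16}, and Lerner and Ombrosi \cite{LO}.

The shortest earlier route to Theorem~\ref{t.main} known to us has three parts.
First one builds a sparse family, by applying the Calder\'on--Zygmund decomposition
to an exceptional set and iterating inside the selected cubes \cite{Lerner16,LO}.
Then \eqref{e.strong} is proved for sparse operators \cite{CMP,Moen}. Finally,
\eqref{e.weak} needs a further argument when $p<2$. One can invoke the testing
theorem of \cite{LSU} and estimate the testing constant, as Hyt\"onen and Li
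\cite{HL} do. Alternatively, Gon\c calves and Lorist \cite{GL} give a direct proof
based on a weighted counting estimate. Both arguments go through the $A_\infty$
characteristic.

Our proof dispenses with the construction in the first part, and replaces the third
part by an explicit formula. It has the following steps.

We enlarge $T_\natural f$ to a nontangential maximal function $Nf$, which is still
of weak type $(1,1)$; see \S\ref{s.general}. Along the dyadic cubes that shrink to a
point, $Nf$ is the limit of a running maximum. Hence $Nf=\sum_Qa_Q\one_Q$, where the
increments $a_Q$ are nonnegative. The part of this sum that comes from subcubes of
$R$ is at most $N(f\one_{5R})$. No tail term appears, because the larger scales are
already accounted for in the running maximum.

Fubini's theorem then gives the bilinear estimate of \S\ref{s.bilinear}. It says
that $\int T_\natural f\cdot g\lesssim\int H$ for every function $H$ that majorizes
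$\E_{5R}|f|\cdot\E_{5R}g$ on at least half of each dyadic cube $R$.

It remains to write down $H$, and only here does the weight enter. We do this for
the weak type in \S\ref{s.weak} and for the strong type in \S\ref{s.strong}. The
integral of $H$ is estimated by the inequalities of H\"older and Kolmogorov and the
maximal theorem. Some further consequences are noted in \S\ref{s.variations}.

Several of the ingredients are borrowed. The operator $N$ is a variant of Lerner's
grand maximal truncation, and Lemma~\ref{l.N} is essentially his estimate for it
\cite{Lerner16}. Splitting a truncation at the scale of a cube to avoid tails comes
from \cite{Lacey}. A local weak-type bound for a nontangential maximal function was
identified as the relevant hypothesis by de Fran\c ca Silva and Zorin-Kranich
\cite{FZ}. The Fubini argument is the one used in $H^1$--BMO and tent space duality
by Fefferman and Stein \cite{FS} and Coifman, Meyer and Stein \cite{CMS}, and in
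dyadic form by Frazier and Jawerth \cite{FJ}. Lerner, Lorist and Ombrosi \cite{LLO}
go in the other direction, treating tent spaces and dyadic sums by sparse
domination. The calculation in \S\ref{s.strong} is a pointwise version of those in
\cite{CMP,Moen} and \cite[Appendix]{Lerner16}. Kolmogorov's inequality is used to
bound testing constants in \cite{Remarks,HL}. What we believe to be new is the
telescoping in Lemma~\ref{l.telescope}, which lets the Fubini argument act on a
singular integral, and the majorant of \S\ref{s.weak}.

\section{Generalities of the Proof}\label{s.general}

Implied constants depend only on $d$, $p$ and $T$. A cube $Q$ has side length
$\ell(Q)$, and $cQ$ is its concentric dilate. We write $\D$ for the standard grid of
half-open dyadic cubes, and $Q^{(1)}$ for the parent of $Q\in\D$.

It suffices to prove Theorem~\ref{t.main} for $f\in L^1(\R^d)\cap L^p(w)$. Indeed,
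any $f\in L^p(w)$ is locally integrable by H\"older's inequality. We have
$T_\natural f\le\liminf_kT_\natural(f\one_{B(0,k)})$ pointwise, so Fatou's lemma gives
the general case.

\subsection{Maximal Functions}
Let $M$ be the uncentered Hardy--Littlewood maximal operator over cubes. We use the
classical inequality
\begin{equation}\label{e.classical}
\lambda\,\bigl|\{T_\natural f+Mf>\lambda\}\bigr|\lesssim\lVert f\rVert_1,
\qquad \lambda>0,\ f\in L^1(\R^d);
\end{equation}
see \cite[Chapter I]{Stein} or \cite[\S8.2]{Grafakos}. Integrating the bound
$|A\cap\{Mf>\lambda\}|\le\min\{|A|,C\lVert f\rVert_1/\lambda\}$ gives Kolmogorov's
inequality: for every measurable set $A$,
\begin{equation}\label{e.kolmogorov}
\int_A(Mf)^{1-r}\,dx\le \frac{C}{r}\,\lVert f\rVert_1^{1-r}|A|^r,\qquad 0<r<1 .
\end{equation}

For a weight $\mu$ we use the modified maximal function, as in \cite{NTV},
\[
M_\mu h(x):=\sup_{Q\ni x}\frac1{\mu(3Q)}\int_Q|h|\,d\mu .
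\]
In both $M$ and $M_\mu$ the cubes may be taken open or closed, with the same result.
A compact subset of $\{M_\mu h>\lambda\}$ is covered by finitely many open cubes with
$\lambda\mu(3Q)<\int_Q|h|\,d\mu$. By Vitali's lemma, it is covered by the triples of
a disjoint subfamily. This gives the first of the bounds
\begin{equation}\label{e.universal}
\lambda\,\mu(\{M_\mu h>\lambda\})\le\lVert h\rVert_{L^1(\mu)},\qquad
\lVert M_\mu h\rVert_{L^q(\mu)}\le C_q\lVert h\rVert_{L^q(\mu)},\quad 1<q<\infty .
\end{equation}
The second follows by interpolation with $M_\mu h\le\lVert h\rVert_\infty$. The
constants do not depend on $\mu$. Directly from the definition,
\begin{equation}\label{e.average}
\E_{5R}(|h|\mu)\le 3^d\,\E_{15R}\mu\cdot M_\mu h(x),\qquad x\in R\in\D .
\end{equation}

\subsection{Nontangential Truncations}
For $Q\in\D$ and $f\in L^1(\R^d)$, set
\[
b_Q(f):=\sup\bigl\{|T_{\epsilon,\nu}f(y)|\;:\;y\in Q,\ \ell(Q)\le\epsilon<\nu<\infty\bigr\},
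\qquad Nf:=\sup_{Q\in\D}b_Q(f)\one_Q .
\]

\begin{lemma}\label{l.N}
We have $T_\natural f\le Nf\le T_\natural f+CMf$. In particular, $N$ is of weak type
$(1,1)$.
\end{lemma}

\begin{proof}
The first inequality holds because every point lies in arbitrarily small dyadic
cubes. For the second, let $x,y\in Q$ and $\rho\ge\ell(Q)$, so that
$|x-y|\le\sqrt d\,\rho$. Consider
\[
\Delta_\rho(z):=K(y,z)\one_{\{|y-z|>\rho\}}-K(x,z)\one_{\{|x-z|>\rho\}} .
\]
The size condition gives $|\Delta_\rho(z)|\lesssim\rho^{-d}$ for all $z$. If
$|x-z|>2\sqrt d\,\rho$, both indicators equal one, and the smoothness condition gives
$|\Delta_\rho(z)|\lesssim\rho^\alpha|x-z|^{-d-\alpha}$. Summing over dyadic annuli
about $x$, we get $\int|\Delta_\rho f|\lesssim Mf(x)$. So for
$\ell(Q)\le\epsilon<\nu$,
\[
|T_{\epsilon,\nu}f(y)-T_{\epsilon,\nu}f(x)|
=\Bigl|\int(\Delta_\epsilon-\Delta_\nu)f\,dz\Bigr|\lesssim Mf(x).
\]
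The weak-type bound now follows from \eqref{e.classical}.
\end{proof}

\section{The Bilinear Estimate}\label{s.bilinear}

Both parts of Theorem~\ref{t.main} will be reduced to the next statement, in which
no weight appears.

\begin{theorem}\label{t.bilinear}
Let $f\in L^1(\R^d)$, let $g\ge0$ be locally integrable, and let
$H:\R^d\to[0,\infty]$ be measurable. Suppose that for every $R\in\D$,
\begin{equation}\label{e.majorant}
\bigl|\{x\in R\;:\;H(x)\ge\E_{5R}|f|\cdot\E_{5R}g\}\bigr|\ge\tfrac12|R| .
\end{equation}
Then
\[
\int T_\natural f\cdot g\,dx\le\int Nf\cdot g\,dx\lesssim\int H\,dx .
\]
\end{theorem}

The proof rests on the following expansion of $Nf$.

\begin{lemma}[Telescoping]\label{l.telescope}
For $f\in L^1(\R^d)$ there are numbers $a_Q\ge0$, $Q\in\D$, such that pointwise
\[
Nf=\sum_{Q\in\D}a_Q\one_Q,\qquad\text{and}\qquad
\sum_{Q\in\D:\,Q\subseteq R}a_Q\one_Q\le N(f\one_{5R})\quad\text{for all }R\in\D .
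\]
\end{lemma}

\begin{proof}
Define
\[
m_Q:=\sup_{P\in\D:\,P\supseteq Q}b_P(f),\qquad a_Q:=m_Q-m_{Q^{(1)}}\ge0 .
\]
The size condition gives $m_Q\le C_T\lVert f\rVert_1/|Q|$. Thus, along the dyadic
cubes containing a point $x$, the numbers $m_Q$ tend to $0$ as $Q$ grows, and increase
to $Nf(x)$ as $Q$ shrinks. By telescoping, $\sum_Qa_Q\one_Q(x)=Nf(x)$, and
\[
\sum_{Q\subseteq R}a_Q\one_Q(x)=Nf(x)-m_{R^{(1)}},\qquad x\in R .
\]
It remains to check that $b_Q(f)\le N(f\one_{5R})(x)+m_{R^{(1)}}$ whenever $x\in R$
and $x\in Q\in\D$.

If $Q\supsetneq R$, then $b_Q(f)\le m_{R^{(1)}}$ by definition. If $Q\subseteq R$,
take $y\in Q$ and $\ell(Q)\le\epsilon<\nu$. Split the annulus
$\{z:\epsilon<|y-z|<\nu\}$ at the radius $2\ell(R)=\ell(R^{(1)})$; one of the two
pieces may be empty. The inner piece lies in $5R$, so it contributes at most
$b_Q(f\one_{5R})\le N(f\one_{5R})(x)$ to $|T_{\epsilon,\nu}f(y)|$. The outer piece
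contributes at most $b_{R^{(1)}}(f)\le m_{R^{(1)}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.bilinear}]
For $R\in\D$, let $E_R$ be the set of $x\in R$ at which
\[
N(f\one_{5R})(x)\le C\,\E_{5R}|f|,\qquad
M(g\one_{5R})(x)\le C\,\E_{5R}g,\qquad
\E_{5R}|f|\cdot\E_{5R}g\le H(x).
\]
Since $N$ and $M$ are of weak type $(1,1)$, we can fix $C$ so that each of the first
two conditions fails on a set of measure at most $|R|/8$. By \eqref{e.majorant}, we
then have $|E_R|\ge|R|/4$. Lemma~\ref{l.telescope} and Fubini's theorem give
\[
\int Nf\cdot g\,dx=\sum_{Q\in\D}a_Q\,\E_Qg\,|Q|
\le4\int\sum_{Q\in\D}a_Q\,\E_Qg\,\one_{E_Q}(x)\,dx .
\]
Fix $x$, take any finite nonempty collection of cubes $Q$ with $x\in E_Q$, and let
$R$ be the largest of them. Their contribution to the last integrand is at most
\[
\sum_{Q\subseteq R}a_Q\,\E_Qg\,\one_Q(x)
\le M(g\one_{5R})(x)\cdot N(f\one_{5R})(x)\le C^2H(x).
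\]
Here we used Lemma~\ref{l.telescope}, and then the fact that $x\in E_R$. Hence the
whole integrand is at most $C^2H(x)$.
\end{proof}

\section{Proof of the Weak-Type Inequality}\label{s.weak}

We prove \eqref{e.weak} for $1<p<2$; the remaining range is covered by
\S\ref{s.strong}. Put $r:=p-1\in(0,1)$ and $h:=|f|/\sigma$, so that
$\lVert h\rVert_{L^p(\sigma)}=\lVert f\rVert_{L^p(w)}$. Define
\[
F:=M_\sigma h,\qquad f_t:=f\one_{\{h>t\}},\qquad
\Phi(x):=\int_0^{F(x)}\bigl(Mf_t(x)\bigr)^{1-r}\,d(t^r),
\]
where $d(t^r)=rt^{r-1}\,dt$. The $A_p$ condition will be used once, in the first part
of the next lemma.

\begin{lemma}\label{l.Phi}
For every $R\in\D$ and every measurable set $G$ with $w(G)<\infty$,
\begin{align}
\E_{5R}|f|\cdot\E_{15R}w&\lesssim\Ap\,\Phi(x),\qquad x\in R,\label{e.Phi1}\\
\int_G\Phi\,dx&\lesssim\lVert f\rVert_{L^p(w)}\,w(G)^{1/p'} .\label{e.Phi2}
\end{align}
\end{lemma}

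\begin{proof}
Let $u:=\sigma(15R)^{-1}\int_{5R}|f|\,dx$. Then $u\le F(x)$ and
$\E_{5R}|f|=3^du\,\E_{15R}\sigma$. Substituting this identity into $r$ of the powers
of $\E_{5R}|f|$, we obtain
\begin{align*}
\E_{5R}|f|\cdot\E_{15R}w
&=(\E_{5R}|f|)^{1-r}(3^du)^r(\E_{15R}\sigma)^{r}\,\E_{15R}w\\
&\le3^{dr}\Ap\,u^r(\E_{5R}|f|)^{1-r}.
\end{align*}
For $0<t\le u/2$, we have
$\int_{5R}|f-f_t|\le t\sigma(5R)\le\frac12\int_{5R}|f|$, and so
$Mf_t(x)\ge\frac12\E_{5R}|f|$. Integrating over these $t$ shows that
$\Phi(x)\ge\frac12u^r(\E_{5R}|f|)^{1-r}$. This proves \eqref{e.Phi1}.

For \eqref{e.Phi2}, use Fubini's theorem, then \eqref{e.kolmogorov}, and then
H\"older's inequality for the measure $d(t^r)$:
\begin{align*}
\int_G\Phi\,dx
&=\int_0^\infty\int_{G\cap\{F>t\}}(Mf_t)^{1-r}\,dx\,d(t^r)\\
&\lesssim\int_0^\infty\lVert f_t\rVert_1^{1-r}\,|G\cap\{F>t\}|^r\,d(t^r)\\
&\le\Bigl(\int_0^\infty\lVert f_t\rVert_1\,d(t^r)\Bigr)^{1-r}
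    \Bigl(\int_0^\infty|G\cap\{F>t\}|\,d(t^r)\Bigr)^{r}\\
&=\Bigl(\int h^p\,d\sigma\Bigr)^{1-r}\Bigl(\int_GF^r\,dx\Bigr)^r .
\end{align*}
Since $\sigma^{1/p'}w^{1/p}=1$ and $rp'=p$, H\"older's inequality and
\eqref{e.universal} give
\[
\int_GF^r\,dx\le\Bigl(\int F^p\,d\sigma\Bigr)^{1/p'}w(G)^{1/p}
\lesssim\Bigl(\int h^p\,d\sigma\Bigr)^{1/p'}w(G)^{1/p}.
\]
As $1-r+r/p'=1/p$ and $r/p=1/p'$, we have proved \eqref{e.Phi2}.
\end{proof}

\begin{proof}[Proof of \eqref{e.weak} for $1<p<2$]
Let $E$ be a bounded measurable subset of $\{T_\natural f>\lambda\}$, and take
$g:=w\one_E$. By \eqref{e.average} and \eqref{e.Phi1}, the function
\[
H:=C\Ap\,\Phi\cdot M_w\one_E
\]
majorizes $\E_{5R}|f|\cdot\E_{5R}g$ on all of $R$, for each $R\in\D$. We have
$M_w\one_E\le1$, and $w(\{M_w\one_E>s\})\le w(E)/s$ by \eqref{e.universal}. So
Theorem~\ref{t.bilinear} and \eqref{e.Phi2} yield
\begin{align*}
\lambda\,w(E)\le\int T_\natural f\cdot g\,dx
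&\lesssim\Ap\int_0^1\int_{\{M_w\one_E>s\}}\Phi\,dx\,ds\\
&\lesssim\Ap\lVert f\rVert_{L^p(w)}\int_0^1\Bigl(\frac{w(E)}s\Bigr)^{1/p'}ds .
\end{align*}
The last integral equals $p\,w(E)^{1/p'}$. Hence
$\lambda\,w(E)^{1/p}\lesssim\Ap\lVert f\rVert_{L^p(w)}$, and we let $E$ increase to
$\{T_\natural f>\lambda\}$.
\end{proof}

\section{Proof of the Strong Type Inequality}\label{s.strong}

Now let $1<p<\infty$ and $\gamma:=\max\{1,(p-1)^{-1}\}$. Here we make use of the
freedom to discard half of each cube in \eqref{e.majorant}.

\begin{lemma}\label{l.half}
Each $R\in\D$ has a subset of measure at least $\frac12|R|$ on which
\[
\E_{15R}\sigma\cdot\E_{15R}w\lesssim\Ap^\gamma\,\sigma(x)\,w(x).
\]
\end{lemma}

\begin{proof}
By Chebyshev's inequality, $0<\sigma(x)\le4\E_R\sigma$ and $0<w(x)\le4\E_Rw$ both
hold on at least half of $R$. At such a point the ratios
\[
s:=\frac{\E_{15R}\sigma}{\sigma(x)},\qquad t:=\frac{\E_{15R}w}{w(x)}
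\]
are at least $(4\cdot15^d)^{-1}$. Since $\sigma(x)^{p-1}w(x)=1$, we have
$s^{p-1}t\le\Ap$. Both $(p-1)\gamma$ and $\gamma$ are at least one, and therefore
$st\lesssim(s^{p-1}t)^\gamma\le\Ap^\gamma$.
\end{proof}

\begin{proof}[Proof of \eqref{e.strong}]
Let $h:=|f|/\sigma$ as before, let $0\le\varphi\in L^{p'}(w)$, and take
$g:=\varphi w$. By \eqref{e.average} and Lemma~\ref{l.half}, condition
\eqref{e.majorant} holds with
\[
H:=C\Ap^\gamma\,M_\sigma h\cdot M_w\varphi\cdot\sigma w .
\]
Note that $\sigma w=\sigma^{1/p}w^{1/p'}$, because $\sigma^{1/p'}w^{1/p}=1$.
Theorem~\ref{t.bilinear}, H\"older's inequality and \eqref{e.universal} now give
\begin{align*}
\int T_\natural f\cdot\varphi\,dw
&\lesssim\Ap^\gamma\lVert M_\sigma h\rVert_{L^p(\sigma)}
  \lVert M_w\varphi\rVert_{L^{p'}(w)}\\
&\lesssim\Ap^\gamma\lVert f\rVert_{L^p(w)}\lVert\varphi\rVert_{L^{p'}(w)} .
\end{align*}
Taking the supremum over $\varphi$ of norm one proves \eqref{e.strong}, and with it
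\eqref{e.weak} for $p\ge2$. The proof of Theorem~\ref{t.main} is complete.
\end{proof}

\section{Variations on the Main Theorem}\label{s.variations}

Nothing in this section is needed above. The most obvious choice of $H$ in
Theorem~\ref{t.bilinear} gives the following bound.

\begin{corollary}
For $f\in L^1(\R^d)$ and locally integrable $g\ge0$,
\[
\int T_\natural f\cdot g\,dx\lesssim\int\sup_{Q\ni x}\E_Q|f|\cdot\E_Qg\;dx .
\]
\end{corollary}

This inequality is known as a consequence of sparse domination. For the relation
between sparse forms and maximal functions of this kind, see Culiuc, Di Plinio and Ou
\cite{CDO}. Lerner \cite{Lerner26} proves a one-sided analogue by a sparse recursion,
and deduces the one-sided $A_2$ theorem from it.

\begin{remark}
The H\"older condition on $K$ enters only through \eqref{e.classical} and the sum over
annuli in Lemma~\ref{l.N}. Both remain valid for kernels whose modulus of continuity
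$\omega$ satisfies the Dini condition $\int_0^1\omega(t)\,dt/t<\infty$; see
\cite{Lerner16}. The same proof therefore gives Theorem~\ref{t.main} in the
generality first reached in \cite{Lacey}.
\end{remark}

\begin{remark}
Suppose that the cubes $R$ of a family $\mathcal S\subset\D$ contain pairwise disjoint
sets of measure at least $\frac12|R|$. The majorant $H$ of \S\ref{s.weak} is valid at
every point of every cube, so
$\sum_{R\in\mathcal S}\E_R|f|\cdot\E_Rg\cdot|R|\lesssim\int H$. Thus \S\ref{s.weak}
also proves the linear weak-type bound for sparse operators when $1<p<2$.
\end{remark}

\begin{remark}
The longer arguments cited in the introduction prove more than Theorem~\ref{t.main}.
We do not reprove pointwise sparse domination, the two weight theorems for Haar shifts
in \cite{HLMORSU}, or the mixed $A_p$--$A_\infty$ bounds of \cite{HLMORSU,HL,GL}.
\end{remark}

\end{document}
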